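\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BigO}[1]{\ensuremath{\mathcal{O}(#1)}}
\newcommand{\ma}{\ensuremath{\mathit{ma}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}

\title{\textbf{The Medial Axis of a Multi-Layered Environment\\ in a Single Sweep}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Characters that walk through a virtual building can plan their routes on the \emph{medial axis} of its floors.
Van Toll, Cook, van Kreveld, and Geraerts showed that this graph has size \BigO{n} and can be built in
\BigO{n \log n \log k} time for a \emph{multi-layered environment} with $n$ boundary vertices and $k$ connections.
Their algorithm solves each layer separately and then repairs the result at one connection after another.

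In this paper, we give a simpler proof that needs no repairs.
We move one sweep line over all layers at once, and we keep a separate list of sites for each interval in which it
meets the environment. The correctness of the sweep rests on the fact that certain line segments inside empty disks
cannot cross. The proof uses no earlier result on Voronoi diagrams and no general-position assumption.
It also lowers the running time to the optimal \BigO{n \log n}.
\end{abstract}

\section{Introduction}

A simulated pedestrian in a station or a stadium moves on floors, ramps, and stairs that may lie above one another.
Such a scene is conveniently stored as a \emph{multi-layered environment} (MLE): a number of planar layers that are
attached to each other along \emph{connections}.
Its \emph{medial axis} consists of the points that have several nearest obstacle points.
Together with these obstacle points, it forms the Explicit Corridor Map \cite{Geraerts2010}, a navigation mesh that
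serves characters of all sizes.

Van Toll et al.\ \cite{vanToll2017} proved that the medial axis of an MLE with $n$ boundary vertices and $k$
connections has linear size and can be computed deterministically in \BigO{n \log n \log k} time.
They named \BigO{n \log n} as a goal for future work.

\bigskip\noindent
In this paper, we treat the environment as one surface from the start.
A sweep line in the ground plane meets this surface in disjoint intervals, which we call \emph{chords}.
Two chords may overlap when seen from above, but each chord by itself is an ordinary line segment.
We run Fortune's sweep \cite{Fortune1987} with one list of sites per chord.
Lists are cut and joined when the sweep passes a vertex, and entries are deleted when they shrink to nothing.
Connections never act as obstacles, so they never have to be removed.

\subsection{Contributions}

Compared to the proof in \cite{vanToll2017}, this paper offers the following:
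\begin{itemize}
\item One sweep replaces the Voronoi diagrams of the layers, the two sweeps and the merge for each connection,
and the analysis of the order in which connections are handled (Section~\ref{s:event}).
\item The geometry is contained in four short lemmas, which also cover degenerate input
(Sections~\ref{s:spokes} and~\ref{s:chord}). We do not assume that the planar sweep is correct.
The only algorithmic tools that we cite are planar triangulation and balanced trees.
\item A direct count gives both the \BigO{n} size and an \BigO{n \log n} running time (Section~\ref{s:complexity}).
\end{itemize}

\section{Related Work on Sweeps and Layered Surfaces}

\subsection{Sweep Algorithms in 2D}

Fortune \cite{Fortune1987} computed Voronoi diagrams of points and line segments in \BigO{n \log n} time.
His key idea was to move the center of each maximal empty disk to the top of that disk before sweeping.
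We use this transformation and his two kinds of events.
The \emph{spokes} in our proof are the images, under his transformation, of the segments that join points to their
nearest sites.
The equivalent wavefront form of the sweep is described by de Berg et al.\ \cite{deBerg2008}, and Dehne and Klein
\cite{Dehne1997} extended it to a large class of planar metrics.
Seidel \cite{Seidel1988} used a similar sweep for constrained Delaunay triangulations, whose dual diagram lives on a
plane with extra sheets attached along the constraints.

\subsection{Multi-Layered Environments}

Surfaces that overlap themselves in projection were studied by Eppstein and Mumford \cite{Eppstein2009} under the
name of generalized terrains.
Their medial axis was first computed by opening the connections one at a time \cite{vanToll2011}.
Van Toll et al.\ \cite{vanToll2017} corrected and accelerated that method, and their paper is the closest to ours.
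For each connection, they determine the region that it influences, sweep this region once for either side, and
combine the results with the merge step of Shamos and Hoey \cite{Shamos1975}.
Always choosing the cheapest connection leads to a harmonic sum, which is the source of the factor $\log k$.
We are not aware of a later simplification or improvement.

The observation that a sweep event involves a single empty disk, and is therefore unaffected by overlap, is theirs.
They apply it after arranging that the sweep encounters no further sites.
We add a way to handle new sites anywhere on the surface, and a correctness proof that works on the surface itself.

\section{Definitions of the Environment and its Medial Axis}

\subsection{Multi-Layered Environment}

We use the model of \cite{vanToll2017}.

\begin{definition}[Multi-layered environment]
A walkable environment is a polygonal surface with boundary in $\mathbb{R}^3$ whose projection onto the ground plane
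is one-to-one near every non-boundary point.
An MLE is such a surface divided into layers, each with a one-to-one projection, by $k$ non-crossing connections.
A connection joins two boundary vertices through the interior, and it projects to a line segment.
\end{definition}

Each layer is given by its projection, in which obstacles may be polygons, segments, or points.
Let $n$ be the total number of vertices of the layers.
The length of a path on the surface is the length of its projection, and distances are measured along shortest paths.

\begin{definition}[Medial axis]
Let \ma\ be the set of points that have at least two nearest boundary points.
The medial axis is the closure of \ma.
\end{definition}

As is usual for Voronoi diagrams of segments, we assume that algebraic problems of constant size and degree can be
solved exactly in constant time.

\subsection{Triangles and Sites}

A plane straight-line graph with $m$ vertices can be triangulated, without new vertices, in \BigO{m \log m} time
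\cite{Chew1989,deBerg2008}.
We triangulate every layer, and we glue the triangles along all shared sides that are not obstacles, including the
connections. The glued sides are called \emph{diagonals}.
The result is a compact surface $S$ made of \BigO{n} triangles, and the layers play no further role.
The vertices and the unglued sides form the boundary $\partial S$.
On the interior $F = S \setminus \partial S$, the projection is a local isometry.

We give each point of $S$ the coordinates $(x,y)$ of its projection.
Words such as `height', `top', and `horizontal' refer to these coordinates, never to elevation.
After a rotation, we may assume that no side of a triangle is horizontal.

The angle at a vertex is the sum of the angles of its triangles; on a spiral staircase, it can exceed $360^\circ$.
A vertex is a \emph{convex corner} if this angle is less than $180^\circ$, and a \emph{reflex corner} if it is more.
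The corners divide $\partial S$ into open line segments, the \emph{walls}.
A \emph{site} is a wall or a reflex corner.

\section{Computing the Medial Axis in a Single Sweep}

\subsection{Empty Disks and Spokes} \label{s:spokes}

An \emph{empty disk} is a subset of $F$ that projects homeomorphically onto an open disk.
The inverse of this projection does not increase distances, so it extends to an embedding of the closed disk in $S$.
The points of $\partial S$ on this closed disk are its \emph{contacts}.
The disk covers an angle of $180^\circ$ at a contact, so every contact lies on a site.
There is at most one contact per site.

Because the projection is a local homeomorphism on $F$, two empty disks that intersect are nested whenever their
projections are, and an empty disk without contacts can be enlarged in all directions.
Hence, every $q \in F$ is the center of exactly one empty disk that has a contact, namely the largest one.
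Every path from $q$ to $\partial S$ must reach the circle of this disk, so its contacts are the nearest boundary
points of $q$. Thus, \emph{\ma\ is the set of centers of empty disks with at least two contacts.}

In the same way, every $p \in F$ is the top point of exactly one empty disk that has a contact.
We denote this disk by $D(p)$.

\begin{definition}[Spoke]
A spoke of $p \in F$ is the line segment through $D(p)$ from $p$ down to a contact. This contact is its foot.
\end{definition}

\begin{lemma} \label{lem:spokes}
(a) A point in the interior of a spoke has only one spoke, which is the part below that point.
Consequently, spokes of different points at the same height do not meet in $F$.

(b) If $p_i \to p$ in $F$ and $\sigma_i$ is a spoke of $p_i$, then along a subsequence, $D(p_i)$ converges to $D(p)$
and $\sigma_i$ converges to a spoke of $p$.
\end{lemma}
\begin{proof}
(a) Shrink $D(p)$ towards the foot $z$ of the spoke. The smaller disks are empty, their only contact is $z$, and
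their tops run along the spoke. Thus, two spokes that meet at a point interior to both coincide below it, and so one
extends the other.

(b) Parametrize the closed disks over the unit disk by scaling and translation. These maps are uniformly Lipschitz
and $S$ is compact, so along a subsequence, the maps and the feet converge. The radii do not tend to zero because
$p \notin \partial S$. A point at distance $\delta$ inside an empty disk is at least $\delta$ away from $\partial S$,
so the limit is an empty disk. It has top $p$, and the limit of the feet is a contact. Therefore, it is $D(p)$.
\end{proof}

\subsection{Construction Algorithm Outline}

A \emph{chord} at height $t$ is a connected component of the set of points of $F$ with $y = t$.
It is an open horizontal segment with both ends on $\partial S$.

\begin{definition}[List of a chord]
An arc of a site $s$ is an open interval of a chord in which every point has exactly one spoke, with its foot on $s$.
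A chord has the list $(s_1,\ldots,s_m)$ if finitely many break points divide it into arcs of $s_1,\ldots,s_m$, from
left to right.
\end{definition}

Small disks tangent to a wall are empty, and their tops cover the nearby points of $F$.
Hence, \emph{a chord that ends on a wall ends with an arc of that wall.}

We will let $t$ increase and maintain the lists of all chords at height $t$.
Only a break point $p$ can have two spokes, so the medial axis is traced by the centers of the disks $D(p)$ of the
break points. We need to know where the break points are, and how the lists change when the sweep reaches a height
and when it leaves it.

\subsection{Properties of a Chord} \label{s:chord}

\subsubsection{Break Points}

If $p = (x,t)$ lies on an arc of $s$, then the radius of $D(p)$ is
\[
f_s(x,t) = \frac{(x-x_0)^2 + (t-y_0)^2}{2(t-y_0)}
\qquad\text{or}\qquad
f_s(x,t) = \frac{u_x x + u_y t - c}{1+u_y}.
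\]
The first formula is for a corner at $(x_0,y_0)$ with $y_0 < t$.
The second is for a wall on the line $u_x x + u_y y = c$ whose unit normal $u$ points into $F$.
In both cases, $\partial f_s / \partial x$ equals the ratio $\Delta x / \Delta y$ along the spoke of $p$.

For two sites $a$ and $b$, the difference $g = f_a - f_b$ is a polynomial of degree at most two in $x$.
It vanishes identically only if $a$ and $b$ project to the same point, or to the same line with the same normal,
and then it does so for all $t$.
Otherwise, $g$ has at most one root with $\partial g / \partial x \geq 0$. If it exists, we call it $x_{ab}(t)$.
We say that $a$ and $b$ are \emph{incident} if one is a wall and the other is an endpoint of that wall.

\begin{lemma} \label{lem:break}
Let $p = (x,t)$ separate an arc of $a$ on its left from an arc of $b$ on its right.
If $a = b$, then the two arcs and $p$ form a single arc.
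If $a \neq b$, then $x = x_{ab}(t)$, the radius of $D(p)$ is $f_a(p)$, and $p$ has at least two spokes exactly when
$a$ and $b$ are not incident.
\end{lemma}
\begin{proof}
Approach $p$ from the left and from the right. By Lemma~\ref{lem:spokes}(b), we obtain limit spokes $\sigma_a$ and
$\sigma_b$ of $p$, and $D(p)$ has radius $f_a(p) = f_b(p)$.
By Lemma~\ref{lem:spokes}(a), all spokes of $p$ lie between $\sigma_a$ on the left and $\sigma_b$ on the right.
Hence, $\partial g / \partial x \geq 0$ at $p$, with equality exactly when $p$ has only one spoke.

If $a = b$, we have equality. The foot lies on $a$, because for a wall it lies between the feet of the points on
either side of $p$.
If $a$ and $b$ are incident, then the feet of $\sigma_a$ and $\sigma_b$ both project to the line of the wall.
This line touches the projection of $D(p)$ only once, so again there is one spoke. Here, $g$ has degree two.

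In all other cases, $\sigma_a \neq \sigma_b$. Indeed, a common foot would lie in the closures of both sites, so it
would be a corner at which $D(p)$ is tangent to two walls, and the angle there would be $180^\circ$.
Thus, $g$ does not vanish identically when $a \neq b$, and $x = x_{ab}(t)$.
\end{proof}

From now on, we always merge equal neighbors in a list.

\subsubsection{Reaching and Leaving a Height}

Between two heights with no vertex strictly in between, $F$ consists of \emph{trapezoids}.
Each has a wall on its left and a wall on its right, and it contains one chord for every intermediate height.
Its top and bottom sides consist of chords and boundary points, and they may be single points.

\begin{lemma} \label{lem:reach}
Suppose that all chords inside a trapezoid have the same list, and let $t$ be the height of its top side.
As the height tends to $t$, a break point between $a$ and $b$ tends to $x_{ab}(t)$.
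The lists of the chords on the top side are obtained by cutting the limit arcs at the vertices on that side and
deleting the arcs of length zero.
\end{lemma}
\begin{proof}
The positions of the break point are bounded. By Lemma~\ref{lem:break}, each of their limit points is a root of
$g(\cdot,t)$ with non-negative derivative, so it equals $x_{ab}(t)$.
Now let $p \in F$ lie in the interior of the limit of an arc of $s$.
Just below $p$, every spoke of $p$ runs through that arc, so its foot is on $s$ by Lemma~\ref{lem:spokes}(a).
\end{proof}

\begin{lemma} \label{lem:leave}
Suppose that all chords at height $t$ have lists, and let $t' > t$ be sufficiently close to $t$.
Then the top chord of each trapezoid $T$ between $t$ and $t'$ has the following list: the left wall of $T$, then the
lists and reflex corners on the bottom side of $T$ from left to right, and then the right wall of $T$.
\end{lemma}
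\begin{proof}
Walk down the left side of $T$, along the bottom, and up the right side.
Apart from finitely many break points and convex corners, this path consists of the two walls, the arcs, and the
reflex corners. Call these its \emph{parts}.
Every spoke from the top chord meets the path in a first point, its \emph{exit}.
If the exit is in a part, then the foot is on the site of that part.

By Lemma~\ref{lem:spokes}(a), the exits are weakly ordered in the same way as the points of the top chord, and a
break point is an exit for at most one of these points. A convex corner is never an exit.
Hence, the points whose spokes all exit through a given part form an interval. These intervals appear in the order of
the parts, and they cover all but finitely many points of the top chord.
It remains to show that each interval has positive length.
\begin{itemize}
\item For a wall, this holds because the top chord ends on it.
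\item For an arc, choose a point $w$ in it. By Lemma~\ref{lem:spokes}(b), the spokes of all points near $w$ are close
to the spoke of $w$. For such points above height $t$, they exit through the arc.
\item For a reflex corner $v$, take a small disk through $v$. If $v$ is in the interior of the bottom side, put its
center straight above $v$. Otherwise, $v$ is the lower end of a wall of $T$; make the disk tangent to that wall and
turn it slightly away from it. Because $v$ is reflex and no wall is horizontal, this disk is empty, and it stays empty
under small rotations about $v$. The resulting spokes form a fan that enters $T$ from $v$. \qedhere
\end{itemize}
\end{proof}

For example, let an obstacle have a lowest corner $v$ with walls $e$ and $e'$, and let the sweep meet $v$ inside an arc
of $a$. The two lemmas turn the list $(\ldots,a,\ldots)$ into $(\ldots,a,v,e)$ and $(e',v,a,\ldots)$.
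At a highest corner $v$, they turn $(\ldots,e)$ and $(e',\ldots)$ into $(\ldots,e,v,e',\ldots)$.

\subsection{Processing an Event} \label{s:event}

For each current chord, we store its list and its \emph{strip}, which is the sequence of triangles that it crosses.
Both are kept in 2--3 trees with parent pointers, which support searching, inserting, deleting, splitting, and joining
in \BigO{\log n} time \cite{Aho1974}.
The two roots point to each other, so any triangle leads to the list of its chord in \BigO{\log n} time.
This is how a vertex finds its own chord among the many that may overlap it in projection.

The position of an end of an arc is given by $x_{ab}(t)$, or by a wall if it is an end of the chord.
The \emph{expiry} of an arc is the least future height at which the formulas for its two ends agree, or $\infty$ if
there is no such least height.
We keep the expiries in a priority queue, and after each event, we recompute those of the arcs whose ends have
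changed. The next \emph{event} is the lowest height $t$ that is an expiry or the height of an unprocessed vertex.
We process it as follows, merging equal neighbors after each step.

\begin{enumerate}
\item \emph{Cut.} For each diagonal whose upper end $v$ has height $t$, split its strip at that diagonal.
Split the corresponding list at the $x$-coordinate of $v$ by a binary search, dividing an arc whose closure contains
this coordinate into two halves. Discard the triangles whose highest vertex has height $t$.
\item \emph{Delete.} Remove all arcs that have length zero at height $t$. They are found among the arcs with expiry
$t$ and the halves made in step~1.
\item \emph{Join.} For each triangle whose lowest vertex has height $t$, create a strip with an empty list.
Then consider each triangle side whose lower end $v$ has height $t$.
If it is a diagonal, join the strips and the lists on its two sides, with $v$ between the lists if $v$ is reflex.
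If it lies on a wall, extend that end of the list first by $v$, if $v$ is reflex, and then by the wall.
\end{enumerate}

For every break point between non-incident sites $a$ and $b$, we output the curve that the center of its disk traces
from the creation of the break point to its destruction. We call this curve a \emph{piece}.
It projects into the bisector of $a$ and $b$, so it is a line segment or a parabolic arc, and we store it by its two
sites and its two ends. A break point can cross diagonals and connections without causing an event.

To obtain a graph, we identify equal ends of pieces.
An end is the center of a limit disk whose top is at an event height.
If the radius is zero, then the end is a corner, and we use this corner as its label.
Otherwise, the disk has a contact below its top, so by nesting, it is determined by its top and by the trapezoid
directly beneath that top. We use this pair as the label.
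Both are known when the break point is created or destroyed. (For a break point created in step~3, the trapezoid is
the one from which the adjacent old list came, because the spokes to that list's site pass through its chord.)
Sorting the labels then groups the equal ends.

\subsection{Algorithm Correctness}

\begin{lemma} \label{lem:invariant}
The algorithm maintains the lists and strips of all chords.
\end{lemma}
\begin{proof}
Two triangles are consecutive in a strip exactly while the sweep crosses their common diagonal, so the strips are
correct. For the lists, we use induction over the events; before the first one, there are no chords.

Suppose that the stored lists are correct just above an event $t_0$, and let $t_1$ be the next event.
Let $t \leq t_1$ be maximal such that they are correct throughout $(t_0,t)$.
By Lemma~\ref{lem:reach}, an arc shrinks to length zero at height $t$ exactly when its expiry is $t$.
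If $t < t_1$, then no arc vanishes at height $t$ and no vertex lies there. By Lemmas~\ref{lem:reach}
and~\ref{lem:leave}, the lists would then stay correct beyond $t$. Hence, $t = t_1$.

All angles of a triangle are less than $180^\circ$. Therefore, every vertex in the interior of the top side of a
trapezoid is the upper end of a diagonal in that trapezoid, and steps 1 and~2 carry out Lemma~\ref{lem:reach}.
Likewise, every vertex on a bottom side is the lower end of a diagonal or boundary side of that trapezoid.
A wall that continues through height $t$ is already at the end of its list.
Thus, step~3 carries out Lemma~\ref{lem:leave}, and the lists are correct just above $t_1$.
\end{proof}

Each event passes a vertex or deletes an arc. Arcs are created only at vertices, so the number of events is finite.

\begin{theorem} \label{th:correct}
The medial axis is the union of the pieces and their ends.
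\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:break} and~\ref{lem:invariant}, every piece lies in \ma.
Conversely, consider an empty disk with at least two contacts, and let $p$ be its top.
If $p \in F$, then $p$ is a break point between non-incident sites. The center then lies on a piece, except possibly
for the finitely many break points at event heights.
If $p \notin F$, then $p$ is a corner because no wall is horizontal. By nesting, there is at most one such disk for each
trapezoid beneath $p$. Thus, the pieces miss only finitely many points of \ma, and it suffices to show that \ma\ has
no isolated points.

Suppose that $q \in \ma$ is isolated, and take a small circle around $q$.
Each point on this circle has a unique nearest boundary point. By compactness, it depends continuously on the point,
and it lies close to one of the finitely many contacts of the disk centered at $q$.
The circle is connected, so this is always the same contact.
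However, \emph{every} contact is nearest to the point in which its radius meets the circle, and there are at least
two contacts. This is a contradiction.
\end{proof}

\subsection{Algorithm Complexity} \label{s:complexity}

\begin{theorem} \label{th:main}
For an MLE with $n$ boundary vertices and any number $k$ of connections, the medial axis has size \BigO{n}, and it can
be computed deterministically in \BigO{n \log n} time and \BigO{n} space.
In particular, the \BigO{n \log n \log k} bound of \cite{vanToll2017} holds.
\end{theorem}
\begin{proof}
Triangulating the layers and sorting the vertices by height takes \BigO{n \log n} time.
Each of the \BigO{n} triangle sides is handled at most once in step~1 and once in step~3, and it creates at most three
arcs in total. Each arc is deleted or merged at most once.
Hence, there are \BigO{n} operations on lists and strips.
Each takes \BigO{\log n} time and changes a constant number of break points and expiries.
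It follows that there are \BigO{n} pieces, and their labels can be sorted in \BigO{n \log n} time.
By Theorem~\ref{th:correct}, the result is the medial axis.
\end{proof}

The problem is at least as hard as sorting, even with one layer: for point obstacles on a line inside a box, the
pieces between pairs of obstacles reveal their order. In this sense, the running time is optimal.

\section{Conclusions and Future Work}

We have computed the medial axis of a multi-layered environment with one sweep over the whole surface.
The sweep only compares sites that are neighbors along a chord, so obstacles that merely overlap in projection never
interfere. This removes the need to open connections, and with it the factor $\log k$.
Because each piece records its two sites, the nearest-obstacle annotations of the Explicit Corridor Map can be added
in constant time per piece.

We have not implemented the algorithm.
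Solving the layers separately allows the use of existing Voronoi libraries and of parallel threads
\cite{vanToll2017}, so an experimental comparison would be worthwhile.
It would also be interesting to know whether linear time is possible for a triangulated environment that is
topologically a disk.

\end{document}
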